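\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ot}{\operatorname{ot}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\title[The Apter--Cody theorem]{A short proof of the Apter--Cody theorem on consecutive singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Apter and Cody obtained, from a supercompact cardinal $\kappa$, a model of ZF in which $\kappa$ and $\kappa^+$ are singular, $\kappa$ is a strong limit, and there is a sequence of distinct subsets of $\kappa$ of any prescribed length. We give a short proof. The set $P_\kappa(\lambda)$ is an abelian group under symmetric difference, and we let this group translate the stems of tree Prikry conditions. Preservation of cardinals in the resulting symmetric extension follows from one translation and a count of stems.
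\end{abstract}

\maketitle

\section{Introduction}

We prove the main theorem of \cite{AC} in the following form.

\begin{theorem}[Apter--Cody]\label{main}
Assume GCH. Let $\kappa$ be supercompact, let $\theta$ be an ordinal, and let $\lambda>\kappa$ be any cardinal of cofinality less than $\kappa$. Then some forcing extension has a symmetric inner model $N$ of $\mathrm{ZF}+\neg\mathrm{AC}$ in which:
\begin{enumerate}
\item $\kappa$ and $\kappa^+$ are singular, with $\cf(\kappa)=\omega$ and $\cf(\kappa^+)<\kappa$;
\item $\kappa$ is a strong limit cardinal and a limit of inaccessible cardinals;
\item there is a sequence of distinct subsets of $\kappa$ of length $\theta$.
\end{enumerate}
Moreover, $(\kappa^+)^N=\lambda$, and all cardinals above $\lambda$ are preserved.
\end{theorem}

As in \cite{AC}, the power set of each ordinal below $\kappa$ will be well-orderable in $N$, so (2) has its usual meaning. In \cite{AC} the cardinal $\lambda$ appears only in the proof. We put it in the statement because (3) would be trivial if we were free to choose $\lambda>\theta$.

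\subsection*{Previous proofs}
Apter and Cody build on \cite{A,AH}. They make $\kappa$ indestructible, add $\theta$ Cohen subsets of $\kappa$, and then use supercompact Prikry forcing on $P_\kappa(\lambda)$. Their analysis of this last step requires:
\begin{itemize}
\item a normal measure with Menas's partition property, and the quoted basic theory of its Prikry forcing;
\item the restricted measures and forcings on $P_\kappa(\delta)$, for regular $\delta<\lambda$, and their chain conditions;
\item the Mathias criterion, to show that the restricted Prikry sequences are generic for these forcings;
\item a model defined through a ramified language;
\item a construction of isomorphisms between cones, to show that each set of ordinals of the model lies in one of the restricted extensions.
\end{itemize}
Banerjee \cite[Observation 1.3]{B} weakened the hypothesis to GCH and a strongly compact cardinal; see also \cite[\S6]{B2}. He combines an indestructibility theorem of Usuba \cite{ADU} with the model of Apter and Henle \cite{AH}. That model needs no normal measure, but it too is analysed through restricted forcings and intermediate extensions. These are the only proofs I know of.

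\subsection*{What is new}
The contribution is the proof. We keep the Cohen preparation and use none of the five ingredients listed above.

Our conditions are trees that are required to branch into measure one sets only \emph{from some level on}. Finitely many levels can then be translated by symmetric difference, even though translations do not preserve the ultrafilter. This gives an abelian group of automorphisms of the whole forcing, so every filter of subgroups is normal. Any two stems of the same length differ by a translation. It follows that the value a condition forces for a symmetric name of an ordinal depends only on the part of its stem below a fixed $\delta<\lambda$. Counting these parts shows that cardinals are preserved (Lemma~\ref{count}).

Several underlying ideas are old. Tree Prikry forcing and the argument of Lemma~\ref{prikry} are standard; see \cite[\S1]{G10}. Symmetric models built from such trees using permutation groups appear in \cite{G80,D}, and exchanging one stem for another is the basic move in \cite{A,AH,AC}. Automorphisms that flip membership in a generic set go back to Feferman \cite{F}.

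\subsection*{What is quoted}
Apart from elementary facts about forcing and measurable cardinals, the proof uses two standard results.

\smallskip\noindent
\emph{Symmetric extensions} \cite[Lemmas 14.37 and 15.51]{J}. Let a group $\Gamma$ act on a forcing $\PP$ by automorphisms, and hence on names. Then $p\Vdash\varphi(\tau)$ if and only if $gp\Vdash\varphi(g\tau)$, and check names are fixed. Let $\mathcal F$ be a filter of subgroups of $\Gamma$ that is normal, that is, closed under conjugation. A name is symmetric if its stabilizer is in $\mathcal F$. For generic $G$, the values of the hereditarily symmetric names form a transitive model $N$ of ZF with $V\subseteq N\subseteq V[G]$.

\smallskip\noindent
\emph{Laver's theorem} \cite{L}. If $\kappa$ is supercompact, there is a forcing of size $\kappa$ after which $\kappa$ is supercompact and remains so under any further $\kappa$-directed closed forcing. We use this exactly as \cite{AC} does.

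\section{The construction}

Write $P_\kappa(\delta)=\{x\subseteq\delta:|x|<\kappa\}$. An ultrafilter on $P_\kappa(\lambda)$ is \emph{fine} if it contains $\{x:\alpha\in x\}$ for every $\alpha<\lambda$. This section proves the following theorem of ZFC.

\begin{theorem}\label{core}
Let $\kappa<\lambda$ be cardinals with $\kappa$ regular and uncountable. Suppose that $U$ is a $\kappa$-complete fine ultrafilter on $P_\kappa(\lambda)$ and that $|P_\kappa(\delta)|<\lambda$ for all $\delta<\lambda$. Then $V$ has a symmetric extension $N$ such that:
\begin{enumerate}
\item[(a)] $N$ and $V$ have the same bounded subsets of $\kappa$;
\item[(b)] in $N$, $\cf(\kappa)=\omega$ and every $\delta<\lambda$ injects into $\kappa$;
\item[(c)] every cardinal $\nu\ge\lambda$ of $V$ is a cardinal of $N$.
\end{enumerate}
\end{theorem}

\subsection*{The forcing}
Let $X=P_\kappa(\lambda)$. A \emph{tree} is a nonempty set $T\subseteq X^{<\omega}$ that is closed under initial segments and has no maximal nodes. A node $t$ is \emph{large} in $T$ if $\{x:t\cat x\in T\}\in U$. Let $\PP$ be the set of trees in which all nodes from some level on are large, ordered by inclusion.

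An \emph{$s$-tree} is a tree containing $s$ in which every node is comparable with $s$ and every node $t\supseteq s$ is large. We call $s$ its \emph{stem}. For $t\in T\in\PP$, let $T_t$ consist of the nodes of $T$ comparable with $t$. This is a condition, and it is a $t$-tree once $t$ is long enough. So for each $n$, the conditions with a stem of length at least $n$ are dense. By $\kappa$-completeness,
\begin{equation}\label{meet}
\text{an intersection of fewer than $\kappa$ many $s$-trees is an $s$-tree.}
\end{equation}

Let $G\subseteq\PP$ be generic. If $S\in G$ has stem $s$, then $s$ belongs to every $T\in G$, because a common extension of $S$ and $T$ has a node of length $|s|$. Hence the union of the stems of members of $G$ is a sequence $z=\langle z_n:n<\omega\rangle$, and $z$ is a branch through every $T\in G$.

\subsection*{The symmetries}
Let $\Gamma$ be the set of $g\in X^\omega$ such that $g_n=\emptyset$ for all but finitely many $n$. It is an abelian group under coordinatewise symmetric difference. It acts on the tree $X^{<\omega}$ by
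\[
gt=\langle g_n\mathbin\triangle t_n:n<|t|\rangle .
\]
If $g_n=\emptyset$ for all $n\ge k$, then $g(t\cat x)=(gt)\cat x$ whenever $|t|\ge k$. Therefore $T\mapsto gT$ is an automorphism of $\PP$, and it takes $s$-trees to $gs$-trees whenever $|s|\ge k$.

For $\delta<\lambda$ let
\[
\Gamma_\delta=\{g\in\Gamma: g_n\cap\delta=\emptyset\text{ for all }n\}.
\]
This decreasing chain of subgroups generates a filter, which is normal because $\Gamma$ is abelian. Let $N\subseteq V[G]$ be the corresponding symmetric extension. The next three lemmas prove (a), (b) and (c).

\begin{lemma}\label{prikry}
For every sentence $\varphi$ of the forcing language and every $s\in X^{<\omega}$, some $s$-tree decides $\varphi$. Consequently \textup{(a)} holds.
\end{lemma}

\begin{proof}
Call $t$ \emph{good} if some $t$-tree decides $\varphi$, and \emph{bad} otherwise. Suppose $t\cat x$ is good for $U$-almost all $x$, with witnesses $T^x$. On some $A\in U$ these witnesses decide $\varphi$ in the same way. The $t$-tree $\bigcup_{x\in A}T^x$ then decides $\varphi$, since any condition $R$ below it has an extension $R_{t\cat x}\subseteq T^x$ with $x\in A$. So if $t$ is bad, then $t\cat x$ is bad for $U$-almost all $x$.

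If $s$ were bad, we could therefore build, level by level, an $s$-tree $S$ in which every node $t\supseteq s$ is bad. By density, some $t$-tree contained in $S$, with $t\supseteq s$, decides $\varphi$. This is a contradiction.

Now let $\dot a$ be a name, $\gamma<\kappa$, and $T$ an $s$-tree. For each $\alpha<\gamma$ choose an $s$-tree deciding $\check\alpha\in\dot a$, and intersect all these trees with $T$. By \eqref{meet} the result is a condition. Thus densely many conditions decide $\dot a\cap\check\gamma$, and $V[G]$ has no new bounded subsets of $\kappa$.
\end{proof}

\begin{lemma}\label{collapse}
For every $\delta<\lambda$, the sequence $\langle z_n\cap\delta:n<\omega\rangle$ belongs to $N$ and has union $\delta$. Consequently \textup{(b)} holds.
\end{lemma}

\begin{proof}
The set $\{(n,\alpha):\alpha\in z_n\cap\delta\}$ has the name
\[
\bigl\{\langle (n,\alpha)\check{\ },T\rangle:\ \alpha<\delta,\ \text{and }\alpha\in t_n\text{ for all $t\in T$ with $|t|>n$}\bigr\}.
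\]
This name is fixed by $\Gamma_\delta$, so the sequence is in $N$. Given $\alpha<\delta$ and an $s$-tree $T$, fineness provides $x$ with $\alpha\in x$ and $s\cat x\in T$. Then $T_{s\cat x}$ forces $\alpha\in z_{|s|}$. By density, the union of the sequence is $\delta$.

Each $z_n$ lies in $X$, so it has order type less than $\kappa$. In $N$, send $\alpha<\delta$ to $(n,\ot(z_n\cap\alpha))$, where $n$ is least with $\alpha\in z_n$. This injects $\delta$ into $\omega\times\kappa$, and hence into $\kappa$. Finally, the ordinals $\sup(z_n\cap\kappa)$ are below $\kappa$ because $\kappa$ is regular in $V$, and they are cofinal in $\kappa$ by the case $\delta=\kappa$.
\end{proof}

For $s\in X^{<\omega}$, write $s^\delta=\langle s_n\cap\delta:n<|s|\rangle$.

\begin{lemma}\label{count}
Let $f\in N$ be a function from a set $A\in V$ to the ordinals. Then there are $\delta<\lambda$ and a partial function $F\in V$ on $A\times P_\kappa(\delta)^{<\omega}$ such that for every $a\in A$,
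\[
f(a)=F\bigl(a,(z\res n)^\delta\bigr)\quad\text{for all sufficiently large }n.
\]
Consequently \textup{(c)} holds.
\end{lemma}

\begin{proof}
Choose $\delta<\lambda$ and a name $\dot f$ for $f$ that is fixed by $\Gamma_\delta$. In $V$, put $F(a,u)=\beta$ if, for some $s$ with $s^\delta=u$, some $s$-tree forces ``$\dot f$ is a function and $\dot f(\check a)=\check\beta$''.

To see that $F$ is well defined, suppose that an $s$-tree $S$ and a $t$-tree $T$, with $s^\delta=t^\delta$, force the values $\beta$ and $\beta'$ at $a$. Let $g_n=s_n\mathbin\triangle t_n$ for $n<|s|$, and $g_n=\emptyset$ otherwise. Then $g\in\Gamma_\delta$ and $gs=t$. So $gS$ is a $t$-tree that forces $\dot f(\check a)=\check\beta$. It is compatible with $T$ by \eqref{meet}, whence $\beta=\beta'$.

If $f(a)=\beta$, some $T\in G$ forces that $\dot f$ is a function with this value at $a$. For all large $n$, $T_{z\res n}$ is a $(z\res n)$-tree forcing the same. This gives the displayed equation.

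For (c), let $\nu\ge\lambda$ be a cardinal of $V$, let $\eta<\nu$, and let $f:\eta\to\nu$ be in $N$. Then $\ran f\subseteq\ran F$, and in $V$,
\[
|\ran F|\le|\eta|\cdot|P_\kappa(\delta)^{<\omega}|<\nu .
\]
So $f$ is not onto $\nu$.
\end{proof}

This completes the proof of Theorem~\ref{core}.

\section{Proof of Theorem \ref{main}}

Let $\QQ$ be Laver's forcing. Let $W$ be a generic extension of $V$ by $\QQ$ followed by $\Add(\kappa,\theta)$, the $\kappa$-directed closed forcing that adds $\theta$ Cohen subsets of $\kappa$. In $W$, $\kappa$ is supercompact and there is a $\theta$-sequence of distinct subsets of $\kappa$. Both steps are $\kappa^+$-c.c., so they preserve all cardinals above $\kappa$.

We check the arithmetic hypothesis of Theorem~\ref{core} in $W$. Let $\kappa\le\delta<\lambda$ and $\gamma<\kappa$. Every function $\gamma\to\delta$ in $W$ already lies in the extension by $\QQ$. It is therefore determined by the $\QQ$-generic filter and a partial function $\gamma\times\QQ\to\delta$ in $V$. Since GCH holds in $V$ and $\lambda$ is a limit cardinal,
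\[
|P_\kappa(\delta)|^W\le(|\delta|^\kappa)^V\le\delta^+<\lambda .
\]

Apply Theorem~\ref{core} in $W$ to obtain $W\subseteq N\subseteq W[G]$. By (a), $N$ and $W$ have the same power sets, cardinals and cofinalities below $\kappa$. As $\kappa$ is measurable in $W$, it is a strong limit cardinal and a limit of inaccessibles there, and hence also in $N$. This is (2).

By (b) and (c), $\cf^N(\kappa)=\omega$, $(\kappa^+)^N=\lambda$, and the cardinals above $\lambda$ are preserved. Also $\cf^N(\lambda)\le\cf^V(\lambda)<\kappa$. This gives (1), and AC fails in $N$ because a successor cardinal is singular. Finally, (3) holds because $W\subseteq N$. \qed

\section{Two complements}

Neither of the following is needed for Theorem~\ref{main}.

\subsection*{The exact lengths}
Lemma~\ref{count} also determines which lengths occur.

\begin{proposition}
The model $N$ constructed in Section 2 has an $\eta$-sequence of distinct subsets of $\kappa$ if and only if $V\models|\eta|\le2^{|\delta|}$ for some $\delta<\lambda$.
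\end{proposition}

\begin{proof}
An $\eta$-sequence in $V$ of distinct subsets of $\delta$ can be moved into $\kappa$ by (b). Conversely, let $\langle a_\xi:\xi<\eta\rangle\in N$ be a sequence of distinct subsets of $\kappa$. Apply Lemma~\ref{count} to its characteristic function $\eta\times\kappa\to2$, and define in $V$
\[
B_\xi=\{(\alpha,u):F((\xi,\alpha),u)=1\}.
\]
Then $\alpha\in a_\xi$ if and only if $(\alpha,(z\res n)^\delta)\in B_\xi$ for all large $n$. So the $B_\xi$ are distinct subsets of $\kappa\times P_\kappa(\delta)^{<\omega}$, a set of size less than $\lambda$ in $V$.
\end{proof}

Suppose that in Theorem~\ref{main} the ordinal $\theta$ is a regular cardinal above $\lambda$. Counting nice names gives $(2^{|\delta|})^W\le(\theta^{|\delta|})^V=\theta$ for $\kappa\le\delta<\lambda$. Thus $N$ has a sequence of distinct subsets of $\kappa$ of length $\theta$, and none of length $\theta^+$.

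\subsection*{Strongly compact cardinals}
Theorem~\ref{core} does not use normality, so it also yields Banerjee's version, even without GCH. Let $\kappa$ be strongly compact. By Usuba's theorem \cite[Theorem 3.1]{ADU}, there is a forcing extension in which the strong compactness of $\kappa$ is indestructible under $\Add(\kappa,\theta)$ for every $\theta$. Pass to this extension, put $\lambda=\kappa^{+\omega}$, and add $\theta$ Cohen subsets of $\kappa$ to obtain $W$. Solovay \cite{S} proved that $\mu^{<\kappa}=\mu$ whenever $\kappa$ is strongly compact and $\mu\ge\kappa$ is regular. So Theorem~\ref{core} applies in $W$, and (1)--(3) follow as in Section 3.

\begin{thebibliography}{99}

\bibitem{A} A.~W. Apter, \emph{Successors of singular cardinals and measurability}, Adv. Math. \textbf{55} (1985), 228--241.

\bibitem{AC} A.~W. Apter and B. Cody, \emph{Consecutive singular cardinals and the continuum function}, Notre Dame J. Form. Log. \textbf{54} (2013), 125--136; arXiv:1112.1890.

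\bibitem{ADU} A.~W. Apter, S. Dimopoulos and T. Usuba, \emph{Strongly compact cardinals and the continuum function}, Ann. Pure Appl. Logic \textbf{172} (2021); arXiv:1901.05313.

\bibitem{AH} A.~W. Apter and J.~M. Henle, \emph{Relative consistency results via strong compactness}, Fund. Math. \textbf{139} (1991), 133--149.

\bibitem{B} A. Banerjee, \emph{On some applications of strongly compact Prikry forcing}, arXiv:2009.01619.

\bibitem{B2} A. Banerjee, \emph{Combinatorial properties and Dependent Choice in symmetric extensions based on L\'evy collapse}, arXiv:1903.05945.

\bibitem{D} I.~M. Dimitriou, \emph{Symmetric models, singular cardinal patterns, and indiscernibles}, Ph.D. thesis, Universit\"at Bonn, 2011.

\bibitem{F} S. Feferman, \emph{Some applications of the notions of forcing and generic sets}, Fund. Math. \textbf{56} (1965), 325--345.

\bibitem{G80} M. Gitik, \emph{All uncountable cardinals can be singular}, Israel J. Math. \textbf{35} (1980), 61--88.

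\bibitem{G10} M. Gitik, \emph{Prikry-type forcings}, in Handbook of Set Theory, Springer, 2010, 1351--1447.

\bibitem{J} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{L} R. Laver, \emph{Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel J. Math. \textbf{29} (1978), 385--388.

\bibitem{S} R.~M. Solovay, \emph{Strongly compact cardinals and the GCH}, in Proceedings of the Tarski Symposium, Proc. Sympos. Pure Math. \textbf{25}, Amer. Math. Soc., 1974, 365--372.

\end{thebibliography}

\end{document}
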